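\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\DeclareMathOperator{\Sing}{Sing}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Sharp bounds for weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the largest possible weight and the largest possible degree of an equation for a smooth well formed weighted complete intersection of any given dimension, codimension and coindex, and we list the extremal cases. We also find the sharp bound for the sum of the degrees. In particular, for a Fano variety of dimension~$r$ the weights are at most $r+1$, the degrees are at most $2r+2$, and the sum of the degrees is at most~$3r$. Finally, we bound the weights and degrees of singular well formed weighted complete intersections.
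\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

In each dimension there are only finitely many families of smooth Fano varieties~\cite{KMM92}, but no list of them is available beyond dimension~$3$. Weighted complete intersections form one of the few classes where a list can be produced in any dimension. A family is determined by its weights and degrees, so the problem becomes finite once these numbers are bounded.

The codimension of a quasi-smooth weighted complete intersection was bounded in~\cite{CCC11}, and bounds for the degrees that involve the volume and the discrepancies were found in~\cite{Ch15}. For smooth varieties the basic result is due to V.\,Przyjalkowski and C.\,Shramov \cite[Theorem~1.1]{PS20a}. Let $X\subset\PP=\PP(a_0,\ldots,a_n)$ be a smooth well formed weighted complete intersection of multidegree $(d_1,\ldots,d_c)$ and dimension $r=n-c$. Assume that it is not an intersection with a linear cone, that is, no degree equals a weight. They showed that
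\begin{equation}\label{eq:PS}
\begin{aligned}
a_i&\le n, & d_j&\le n(n+1) &&\text{if $X$ is Fano,}\\
a_i&\le n+1, & d_j&\le (n+1)^2 &&\text{if $X$ is Calabi--Yau.}
\end{aligned}
\end{equation}
In the Fano case it was later proved that at least $c+1$ weights equal~$1$ (see~\cite{PST17}), and the varieties of nearly maximal codimension were classified in~\cite{PS20b} and~\cite{Ov23}. The bounds~\eqref{eq:PS} underlie the recent classification in dimensions $6$ to~$10$ by M.\,I.\,Qureshi~\cite{Qu26}, who combines them with~\cite{PST17} to get $\sum a_i\le r^2+(r+1)c+1$.

For fixed $r$ the bounds~\eqref{eq:PS} grow with the codimension, and those for the degrees are quadratic. In this paper we find the optimal bounds. They are linear, they decrease with the codimension, and they need no assumption on the canonical class. Put
$$
I(X)=\sum a_i-\sum d_j,\qquad \kappa(X)=r+1-I(X).
$$
We call $\kappa(X)$ the \emph{coindex} of~$X$. Thus $\kappa(X)\le r$ if $X$ is Fano, and $\kappa(X)=r+1$ if $X$ is Calabi--Yau. We say that $X$ \emph{has no linear terms} if none of the coordinates $x_i$ occurs as a monomial in its equations. This is automatic if $X$ is not an intersection with a linear cone. Here is our main result.

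\begin{theorem}\label{theorem:main}
Let $X\subset\PP(a_0,\ldots,a_n)$ be a smooth well formed weighted complete intersection of multidegree $(d_1,\ldots,d_c)$, dimension~$r$ and coindex~$\kappa$ that has no linear terms. Then either $X$ is a hypersurface of degree $2\kappa+2$ in $\PP(1^r,2,\kappa+1)$ with $\kappa$ even, or
\begin{equation}\label{eq:main}
a_i\le \kappa-c+1\quad\text{and}\quad d_j\le 2(\kappa-c+1)\quad\text{for all $i$ and $j$.}
\end{equation}
Suppose that \eqref{eq:main} holds with at least one equality, and put $a=\kappa-c+1$. Then $X$ is one of the following:
\begin{itemize}
\item[(i)] $X_{2,\ldots,2,2a}\subset\PP(1^n,a)$;
\item[(ii)] $X_{12}\subset\PP(1^r,3,4)$;
\item[(iii)] $X_{3,2a}\subset\PP(1^{r+1},2,a)$, $X_{4,2a}\subset\PP(1^{r},2,2,a)$, or $X_{6,2a}\subset\PP(1^{r-1},2,2,3,a)$, where $a\ge 3$ is odd.
\end{itemize}
Both bounds in~\eqref{eq:main} are attained for all $r\ge 1$ and $\kappa\ge c\ge 1$.
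\end{theorem}

\begin{corollary}\label{corollary:Fano}
Let $X$ be as in Theorem~\ref{theorem:main}. If $X$ is Fano, put $A=r+1$ for even~$r$ and $A=r$ for odd~$r$. If $X$ is Calabi--Yau, put $A=r+1$ for even~$r$ and $A=r+2$ for odd~$r$. Then $a_i\le A$ and $d_j\le 2A$ for all $i$ and~$j$. These bounds are attained in every dimension.
\end{corollary}

Theorem~\ref{theorem:main} also decides when the weight bounds in~\eqref{eq:PS} are attained, which was left open in \cite[Remark~3.2]{PS20a}; see Remark~\ref{remark:parity}. Our second result bounds all the degrees together.

\begin{theorem}\label{theorem:sum}
Let $X$ be as in Theorem~\ref{theorem:main}. Then
$$
d_1+\ldots+d_c\le 3\kappa,
$$
with equality only for $X_{6,\ldots,6}\subset\PP(1^{r+1-c},2^c,3^c)$. If $\kappa\ge 3$ is odd, then $d_1+\ldots+d_c\le 3\kappa-3$. These bounds are attained whenever $2\le\kappa\le r+1$.
\end{theorem}

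In the Fano case this gives $\sum d_j\le 3r$ and $\sum a_i\le 3r+3-2I(X)\le 3r+1$. On the way we also confirm a conjecture of M.\,Ovcharenko, see Corollary~\ref{corollary:totient}.

Smoothness can be dropped at the cost of one more parameter. For a point $P\in\PP$, let $s(P)$ be the greatest common divisor of the weights of the coordinates that do not vanish at~$P$. Let $h(X)$ be the least common multiple of the numbers $s(P)$ for $P\in X$. It equals $1$ if $X$ is smooth and well formed.

\begin{theorem}\label{theorem:singular}
Let $X\subset\PP(a_0,\ldots,a_n)$ be a well formed weighted complete intersection of multidegree $(d_1,\ldots,d_c)$ and dimension~$r$ that has no linear terms; its singularities may be arbitrary. Put $h=h(X)$. Then
$$
a_i\le hr+2-I(X)\quad\text{and}\quad d_j\le 2\big(hr+2-I(X)\big)\quad\text{for all $i$ and $j$.}
$$
For every $r\ge 2$ and $h\ge 1$ there are quasi-smooth hypersurfaces that attain both bounds.
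\end{theorem}

The proof of \eqref{eq:PS} in~\cite{PS20a} is an optimization over the real numbers. Our argument is arithmetic. By the identity $\sum_{m\mid x}\varphi(m)=x$, the coindex is a non-negative combination of values of Euler's function; this is the degree count for the cyclotomic numerator of the Hilbert series used in \cite[\S3]{Pr26}. As in~\cite{PST17}, we then look at the weights and degrees divisible by a given prime. The main new step is a dichotomy for such collections. Either their contribution to the coindex is already large, or their largest degree and largest weight can be removed without destroying the condition imposed by smoothness. If the second alternative holds for all relevant primes, then many divisors of the largest degree contribute to the coindex, and we add up these contributions.

The paper is organized as follows. In~\S\ref{section:smooth} we translate smoothness into conditions on weights and degrees. Theorems~\ref{theorem:main}, \ref{theorem:sum} and~\ref{theorem:singular} are proved in \S\ref{section:bound}, \S\ref{section:sum} and~\S\ref{section:singular}, respectively. Appendix~\ref{section:splitting} contains the dichotomy and its numerical consequences; it depends only on~\S\ref{section:smooth}.

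\medskip
\textbf{Notation and conventions.}
We work over $\CC$, and always assume that $r\ge 1$ and $c\ge 1$. The symbol $X_{d_1,\ldots,d_c}$ stands for a weighted complete intersection of multidegree $(d_1,\ldots,d_c)$. In a list of weights, $a^k$ means $a$ repeated $k$ times, and the order is irrelevant. Collections of numbers are counted with multiplicities. A proper divisor of $d$ is a positive divisor other than~$d$. Prime powers are greater than~$1$.

\section{Smoothness}
\label{section:smooth}

Our terminology follows \cite{IF00} and~\cite{PS20a}. Let $x_0,\ldots,x_n$ be the coordinates on $\PP=\PP(a_0,\ldots,a_n)$. A subvariety $X\subset\PP$ is a \emph{weighted complete intersection} of multidegree $(d_1,\ldots,d_c)$ if its homogeneous ideal is generated by a regular sequence $f_1,\ldots,f_c$ with $\deg f_j=d_j$. It is \emph{quasi-smooth} if the affine cone $C_X\subset\Aff^{n+1}$ is smooth away from the origin. It is \emph{well formed} if no $n$ of the weights have a common divisor greater than~$1$, and $X\cap\Sing\PP$ has codimension at least~$2$ in~$X$. Under the first of these two conditions, $\Sing\PP$ is the set of points $P$ with $s(P)>1$, see \cite[5.15]{IF00}.

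\begin{proposition}[{\cite[Lemma~2.10, Proposition~2.11, Corollary~2.14]{PS20a}}]
\label{proposition:known}
A smooth well formed weighted complete intersection $X\subset\PP$ is quasi-smooth and disjoint from $\Sing\PP$, and $\omega_X\cong\mathcal O_X(-I(X))$.
\end{proposition}

By a \emph{pair} $\Pi=(d_1,\ldots,d_l;\,a_1,\ldots,a_k)$ we mean two finite, possibly empty, collections of positive integers, called degrees and weights. The entries of a pair are always numbered so that $d_1\ge\ldots\ge d_l$ and $a_1\ge\ldots\ge a_k$. Put
$$
\delta(\Pi)=\sum d_j-\sum a_i,\qquad \kappa(\Pi)=\sum (d_j-1)-\sum (a_i-1).
$$
For a positive integer $m$, let $\Pi_m$ be the pair formed by the entries of $\Pi$ divisible by~$m$. Let $e_m=e_m(\Pi)$ be the number of degrees of $\Pi_m$ minus the number of its weights. Since $x-1$ is the sum of $\varphi(m)$ over the divisors $m\ge 2$ of~$x$, we have
\begin{equation}\label{eq:Gauss}
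\kappa(\Pi)=\sum_{m\ge 2}\varphi(m)e_m.
\end{equation}
The degrees and weights of $X$ form a pair $\Pi(X)$, and $\kappa(\Pi(X))=\kappa(X)$.

\begin{definition}\label{definition:Hall}
An integer is \emph{decomposable} over a collection $B$ if it is a sum of at least two terms taken from~$B$, with repetitions allowed. A pair is a \emph{Hall pair} if for every subcollection $B$ of its weights at least $|B|$ of its degrees are decomposable over~$B$. A pair $\Pi$ is \emph{admissible} if all its degrees are at least~$2$ and $\Pi_m$ is a Hall pair for every $m\ge 2$.
\end{definition}

The condition defining Hall pairs is the strong arithmetic condition of J.\,Friedlander and S.\,Halperin~\cite{FH79}. Assertion~(i) of the next lemma is standard, cf. \cite[Propositions~3.1 and~3.6]{PST17} and \cite[Proposition~2.2]{PS26}.

\begin{lemma}\label{lemma:geometry}
Let $X$ be a weighted complete intersection that has no linear terms.
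\begin{itemize}
\item[(i)] If $m$ does not divide $h(X)$, then $\Pi(X)_m$ is a Hall pair. If $X$ is smooth and well formed, then $\Pi(X)$ is admissible.
\item[(ii)] Suppose that $X$ is smooth and well formed, and that one of its degrees equals~$2$. Then deleting all weights equal to $1$ from $\Pi(X)$ gives a Hall pair.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B$ be a subcollection of the weights, and let $L_B\subset\Aff^{n+1}$ be the corresponding coordinate subspace of dimension~$|B|$. Suppose that $C_X\cap L_B=\{0\}$. Then at least $|B|$ of the polynomials $f_j$ do not vanish identically on~$L_B$. Each of them contains a monomial in the coordinates of~$L_B$, and this monomial is not linear. Hence at least $|B|$ degrees are decomposable over~$B$.

If all weights in $B$ are divisible by $m$, then $m$ divides $s(P)$ for every point $P$ coming from $L_B\setminus\{0\}$. So $C_X\cap L_B=\{0\}$ when $m\nmid h(X)$. The degrees decomposable over $B$ are divisible by~$m$, and thus $\Pi(X)_m$ is a Hall pair. If $X$ is smooth and well formed, then $h(X)=1$ by Proposition~\ref{proposition:known}. Since an equation without linear terms has degree at least~$2$, we get~(i).

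An equation of degree $2$ without linear terms is a quadratic form in the coordinates of weight~$1$. If $B$ contains no weight equal to~$1$, the differential of this equation vanishes along~$L_B$. In the situation of~(ii) the variety $X$ is quasi-smooth, so the differentials of $f_1,\ldots,f_c$ are linearly independent at each point of $C_X\setminus\{0\}$. Thus $C_X\cap L_B=\{0\}$, and (ii) follows.
\end{proof}

We will use the following simple properties of Hall pairs. The first one goes back to~\cite{FH79}.

\begin{lemma}\label{lemma:Hall}
Let $\Pi=(d_1,\ldots,d_l;\,a_1,\ldots,a_k)$ be a Hall pair.
\begin{itemize}
\item[(i)] One has $l\ge k$, and $d_i\ge 2a_i$ for $1\le i\le k$.
\item[(ii)] One has $\delta(\Pi)\ge\frac12\sum d_j$ and $\delta(\Pi)\ge l$.
\item[(iii)] Every weight is a proper divisor of some degree.
\item[(iv)] For every $m$ the pair $\Pi_m$ is a Hall pair, and $e_m\ge\#\{j\mid d_j=m\}$.
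\end{itemize}
\end{lemma}

\begin{proof}
At least $i$ degrees are decomposable over $a_1,\ldots,a_i$, and each of them is at least~$2a_i$. This gives~(i). In the expression
$$
\delta(\Pi)=\sum_{j\le k}(d_j-a_j)+\sum_{j>k}d_j
$$
the $j$-th term is an integer not less than $d_j/2$, which gives~(ii). For~(iii), take $B$ to be a single weight. Finally, a degree decomposable over weights divisible by~$m$ is a multiple of $m$ other than $m$ itself. This gives~(iv).
\end{proof}

\begin{corollary}\label{corollary:totient}
Let $X$ be as in Theorem~\ref{theorem:main}. Then $\sum\varphi(d_j)\le\kappa$. In particular, at most $\kappa-c$ degrees are greater than~$2$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lemma:Hall}(iv) to each $\Pi(X)_m$ with $m\ge 2$, and use~\eqref{eq:Gauss}. The second assertion holds because $\varphi(2)=1$ and $\varphi(d)\ge 2$ for $d>2$.
\end{proof}

For Fano varieties the second assertion was conjectured in \cite[\S1]{Ov23}, where the bound $3(\kappa-c)-2$ was obtained for $\kappa>c$.

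\section{Weight and degree bound}
\label{section:bound}

In this section we deduce Theorem~\ref{theorem:main} from Proposition~\ref{proposition:extremal}.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The pair $\Pi=\Pi(X)$ is admissible by Lemma~\ref{lemma:geometry}(i). Let $D\ge 2$ be its largest degree. Every weight is at most $D/2$: for a weight $m\ge 2$ this follows from Lemma~\ref{lemma:Hall}(iii) applied to~$\Pi_m$. Thus if $\kappa>D/2+c-1$, then all inequalities in~\eqref{eq:main} hold and are strict.

Suppose that $\kappa\le D/2+c-1$. By Proposition~\ref{proposition:extremal}, up to weights equal to~$1$ and additional degrees equal to~$2$, the pair $\Pi$ is $(2a;a)$, or $(12;4,3)$, or one of
$$
(2a;a,2),\quad (2a,3;a,2),\quad (2a,4;a,2,2),\quad (2a,6;a,3,2,2)
$$
with $a\ge 3$ odd. If some degree of $X$ equals $2$, then by Lemmas~\ref{lemma:geometry}(ii) and~\ref{lemma:Hall}(i) the number of weights greater than~$1$ does not exceed the number of degrees greater than~$3$. Hence degrees equal to $2$ can occur only in the case $(2a;a)$.

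In the case $(2a;a,2)$ we therefore have $c=1$ and $\kappa=a-1$, so $X$ is the exceptional hypersurface of the theorem. In the remaining cases a direct computation gives $\kappa=D/2+c-1$. So \eqref{eq:main} holds, and $X$ is as in (i), (ii) or~(iii).

Finally, let $r\ge 1$ and $\kappa\ge c\ge 1$ be given. Put $a=\kappa-c+1$ and $n=r+c$. Consider the variety in $\PP(1^n,a)$ given by
$$
q_1=\ldots=q_{c-1}=x_n^2-F=0,
$$
where $q_1,\ldots,q_{c-1}$ are general quadratic forms and $F$ is a general form of degree $2a$ in $x_0,\ldots,x_{n-1}$. It is a double cover of a smooth complete intersection of quadrics in $\PP^{n-1}$, branched in a smooth divisor, and it avoids the point $(0:\ldots:0:1)$. So it is smooth and well formed. It has no linear terms, its coindex is $a+c-1=\kappa$, and it attains both bounds in~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:Fano}]
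By Theorem~\ref{theorem:main}, the numbers $a_i$ and $d_j/2$ are at most $\kappa+1$ if $\kappa$ is even, and at most $\kappa$ if $\kappa$ is odd. By Proposition~\ref{proposition:known} one has $\kappa\le r$ in the Fano case and $\kappa=r+1$ in the Calabi--Yau case. This gives the bounds. To attain them, put $\kappa=r$ or $\kappa=r+1$, respectively. Take the Fermat hypersurface $X_{2\kappa+2}\subset\PP(1^r,2,\kappa+1)$ if $\kappa$ is even, and the Fermat hypersurface $X_{2\kappa}\subset\PP(1^{r+1},\kappa)$ if $\kappa$ is odd.
\end{proof}

\begin{remark}\label{remark:parity}
For a Fano variety, \eqref{eq:main} gives $a_i\le n-2c+1<n$. So the bound $a_i\le n$ of~\eqref{eq:PS} is attained only by $X_{2n}\subset\PP(1^{n-1},2,n)$ with $n$ odd. In the same way, the Calabi--Yau bound $a_i\le n+1$ is attained only by $X_{2n+2}\subset\PP(1^{n-1},2,n+1)$ with $n$ even. These are exactly the examples of \cite[Remark~3.2]{PS20a}. In particular, the bounds are never attained for $n$ of the opposite parity.
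\end{remark}

\begin{remark}
The double covers constructed in the proof of Theorem~\ref{theorem:main} are not intersections with a linear cone unless $\kappa=c+1$ and $c\ge 2$. So \eqref{eq:main} stays sharp under the assumptions of~\cite{PS20a}, except in that one case. There Theorem~\ref{theorem:main} gives $d_j\le 3$, and hence $a_i=1$, in agreement with \cite[Theorem~1.1]{PS20b}.
\end{remark}

\section{Sum of the degrees}
\label{section:sum}

The inequality $\prod a_i\le\prod d_j$ of \cite[Lemma~3.1(iii)]{PS20a} comes from counting the weights and degrees divisible by each prime power. We refine this count by taking their sizes into account.

\begin{proposition}\label{proposition:sum}
If $\Pi$ is an admissible pair, then $\sum d_j\le 3\kappa(\Pi)$. The inequality is strict unless all degrees equal~$6$.
\end{proposition}

\begin{proof}
The function
$$
\psi(x)=\frac{x-1}{\log x}=\int_0^1x^t\,dt
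$$
is positive and increasing for $x>1$. Below $q$ runs over prime powers, and $\Lambda(q)=\log p$ if $q$ is a power of the prime~$p$. Thus $\sum_{q\mid x}\Lambda(q)=\log x$.

By Lemma~\ref{lemma:Hall}(i), one can assign distinct degrees of $\Pi_q$ to the weights of $\Pi_q$ so that a weight $a$ gets a degree $d\ge 2a$. Since $q$ divides $a$, we then have $q<d$ and $a\le q\lfloor d/(2q)\rfloor$. Therefore
$$
\sum_i(a_i-1)=\sum_q\Lambda(q)\sum_{i\colon q\mid a_i}\psi(a_i)\le\sum_j w(d_j),
$$
where
$$
w(d)=\sum_{q\mid d,\ q<d}\Lambda(q)\,\psi\Big(q\Big\lfloor\frac{d}{2q}\Big\rfloor\Big).
$$
Putting $\gamma(d)=d-1-w(d)$, we obtain
\begin{equation}\label{eq:gamma-sum}
\kappa(\Pi)\ge\sum_j\gamma(d_j).
\end{equation}
It remains to check that $\gamma(6)=2$, and that $\gamma(d)>d/3$ for all other $d\ge 2$.

We have $\gamma(2)=1$. If $d>2$ is a power of a prime $p$, then
$$
w(d)\le\log(d/p)\,\psi(d/2)\le d/2-1,
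$$
so $\gamma(d)\ge d/2$. For every $d>2$ we have $w(d)\le\log d\cdot\psi(d/2)$, that is,
\begin{equation}\label{eq:gamma}
\gamma(d)\ge\frac d2-\frac{d/2-1}{\log_2(d/2)}.
\end{equation}
For $d\ge 16$ the right hand side exceeds $d/2-d/6=d/3$. This leaves $d=6,10,12,14,15$. Since $\log_2 7>8/3$, for $d=14$ and $d=15$ inequality~\eqref{eq:gamma} gives $\gamma(d)>(5d+6)/16>d/3$. Since $\log_2 6>5/2$, it gives $\gamma(12)>4$. Finally,
\begin{align*}
w(10)&=\log 2\cdot\psi(4)+\log 5\cdot\psi(5)=11/2,\\
w(6)&=\log 2\cdot\psi(2)+\log 3\cdot\psi(3)=3,
\end{align*}
so that $\gamma(10)=7/2>10/3$ and $\gamma(6)=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:sum}]
Proposition~\ref{proposition:sum} applied to $\Pi=\Pi(X)$ gives $\sum d_j\le 3\kappa$. If equality holds, then all degrees equal~$6$ and $\kappa=2c$. By Lemma~\ref{lemma:Hall}, every weight then equals $1$, $2$ or~$3$, and the numbers $k_2$ and $k_3$ of weights equal to $2$ and $3$ are at most~$c$. From $2c=\kappa=5c-k_2-2k_3$ we get $k_2=k_3=c$.

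Now let $\kappa\ge 3$ be odd. Suppose first that some degree equals~$2$. By Lemma~\ref{lemma:geometry}(ii), the degrees and the weights greater than $1$ form a Hall pair $(d_1,\ldots,d_c;\,a_1,\ldots,a_k)$. By Lemma~\ref{lemma:Hall}(i),
$$
\kappa=\sum_{j\le k}(d_j-a_j)+\sum_{j>k}(d_j-1)\ge\frac12\sum d_j.
$$
Hence $\sum d_j\le 2\kappa\le 3\kappa-3$.

Suppose that no degree equals~$2$. Since $\varphi(m)$ is even for $m\ge 3$, formula~\eqref{eq:Gauss} shows that $e_2$ is odd, so $e_2\ge 1$. Let $\Pi'$ be obtained from $\Pi$ by adding one weight equal to~$2$. All even degrees are decomposable over the new weight, and $\Pi'$ has at least as many even degrees as even weights. Thus $\Pi'_2$ is a Hall pair. As $\Pi'_m=\Pi_m$ for $m\ge 3$, the pair $\Pi'$ is admissible. Proposition~\ref{proposition:sum} gives $\sum d_j\le 3\kappa(\Pi')=3\kappa-3$.

To see that the bounds are attained, let $2\le\kappa\le r+1$ and $c=\lfloor\kappa/2\rfloor$. Intersect $c$ general hypersurfaces of degree $6$ in $\PP(1^{r+1-c},2^c,3^c)$ if $\kappa$ is even, and in $\PP(1^{r+2-c},2^{c-1},3^c)$ if $\kappa$ is odd. These spaces are well formed, their singular loci have dimension $c-1$, and the polynomials of degree $6$ have no common zeros on them. By Bertini's theorem the intersection is smooth and well formed. Its dimension is~$r$, its coindex is~$\kappa$, and the sum of its degrees is~$6\lfloor\kappa/2\rfloor$.
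\end{proof}

\begin{remark}
For large degrees the constant $3$ improves. By \eqref{eq:gamma-sum} and~\eqref{eq:gamma}, for every $T>4$ one has
$$
\Big(1-\frac{1}{\log_2(T/2)}\Big)\sum_{d_j\ge T}d_j\le 2\kappa.
$$
The constant $2$ here is optimal, since $\sum d_j=2\kappa$ for $X_{2a,\ldots,2a}\subset\PP(1^{r+1},a^c)$.
\end{remark}

\section{Singular varieties}
\label{section:singular}

In this section we apply the results of Appendix~\ref{section:splitting} to varieties that may meet $\Sing\PP$.

\begin{proof}[Proof of Theorem~\ref{theorem:singular}]
Let $D$ be the largest degree of $\Pi=\Pi(X)$. Put
$$
K=\sum_{m\nmid h}\varphi(m)e_m.
$$
By Lemmas~\ref{lemma:geometry}(i) and~\ref{lemma:Hall}(iv), all terms of this sum are non-negative. We claim that
\begin{equation}\label{eq:K}
D\le 2(K+h).
\end{equation}
This is clear if $D$ divides~$h$. Otherwise, the set $Q$ of prime powers that divide $D$ but not $h$ is non-empty, and $\Pi_q$ is a Hall pair for each $q\in Q$. If one of these pairs does not split (see Definition~\ref{definition:split}), then Lemmas~\ref{lemma:local} and~\ref{lemma:dichotomy} give $K\ge\delta(\Pi_q)/2\ge D/2$. If all of them split, we use Lemma~\ref{lemma:gluing} and its notation. No element of $M$ divides~$h$, so $K\ge D/2-g$. The number $g$ divides $D$ and is not divisible by any element of~$Q$, so it divides~$h$. This proves~\eqref{eq:K}.

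By Lemmas~\ref{lemma:geometry}(i) and~\ref{lemma:Hall}(iii), every weight either divides $h$ or is at most~$D/2$. Hence all weights are at most $K+h$.

We now estimate $K$. Let $m\ge 2$, and let $Z_m\subset\Sing\PP$ be the locus where all coordinates of weights not divisible by $m$ vanish. An equation whose degree is not divisible by $m$ vanishes on~$Z_m$. So if $e_m<0$, then $X\cap Z_m$ is non-empty of dimension at least $-e_m-1$. Since $X$ is well formed, we conclude that $-e_m\le r-1$ for all $m\ge 2$. By~\eqref{eq:Gauss},
$$
K=\kappa(X)-\sum_{m\mid h,\ m\ge 2}\varphi(m)e_m\le\kappa(X)+(h-1)(r-1).
$$
Thus $K+h\le hr+2-I(X)$, which proves both bounds.

Finally, let $r\ge 2$, and let $a\ge 3$ be odd. Consider the Fermat hypersurface $X$ of degree $2ah$ in
$$
\PP(1,1,\underbrace{h,\ldots,h}_{r-2},2h,ah).
$$
It is quasi-smooth. A point $P\in X$ with $x_0=x_1=0$ has at least two non-zero coordinates, so $s(P)=h$. At all other points $s(P)=1$. Hence $X$ is well formed and $h(X)=h$. Since $hr+2-I(X)=ah$, both bounds are attained.
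\end{proof}

\appendix

\section{Splitting}
\label{section:splitting}

This appendix deals only with pairs of collections of integers, in the notation of~\S\ref{section:smooth}.

\begin{definition}\label{definition:split}
A Hall pair $(d_1,\ldots,d_l;\,a_1,\ldots,a_k)$ \emph{splits} if $k\ge 1$, the largest weight $a_1$ is a proper divisor of the largest degree~$d_1$, and $(d_2,\ldots,d_l;\,a_2,\ldots,a_k)$ is again a Hall pair.
\end{definition}

The next lemma is the dichotomy mentioned in~\S\ref{section:intro}. A related criterion for the largest weight to divide the largest degree is \cite[Lemma~18.14]{IF00}.

\begin{lemma}\label{lemma:dichotomy}
Let $\Pi=(d_1,\ldots,d_l;\,a_1,\ldots,a_k)$ be a Hall pair with $l\ge 1$, all of whose entries are divisible by a positive integer~$q$. If $\Pi$ does not split, then
$$
\delta(\Pi)\ge d_1+q\max\{l-2,0\}.
$$
\end{lemma}

\begin{proof}
Dividing all entries by $q$, we may assume that $q=1$. We use induction on~$l$. Note that a Hall pair with one degree and one weight splits.

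Suppose first that $d_{t+1}\ge a_t+a_k$ for all $1\le t\le\min\{k,l-1\}$; this condition is empty if $k=0$ or $l=1$. If $l>k$, then
$$
\delta(\Pi)=d_1+\sum_{t=1}^{k}(d_{t+1}-a_t)+\sum_{j=k+2}^{l}d_j\ge d_1+l-1.
$$
If $l=k$, then $l\ge 2$ because $\Pi$ does not split, and
$$
\delta(\Pi)=d_1+\sum_{t=1}^{l-1}(d_{t+1}-a_t)-a_k\ge d_1+(l-2)a_k\ge d_1+l-2.
$$

Now suppose that $d_{t+1}<a_t+a_k$ for some $1\le t\le\min\{k,l-1\}$. Put
$$
\Pi'=(d_1,\ldots,d_t;\,a_1,\ldots,a_t),\qquad
\Pi''=(d_{t+1},\ldots,d_l;\,a_{t+1},\ldots,a_k).
$$
A sum of at least two weights that involves a weight of $\Pi'$ is at least $a_t+a_k$, so it is not a degree of~$\Pi''$. It follows that $\Pi'$ is a Hall pair. Let $B$ be a subcollection of the weights of~$\Pi''$. At least $|B|+t$ degrees of $\Pi$ are decomposable over the union of $B$ and $a_1,\ldots,a_t$. At least $|B|$ of them belong to~$\Pi''$, and their decompositions involve only~$B$. So $\Pi''$ is a Hall pair as well.

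The union of two Hall pairs is a Hall pair. Hence if $\Pi'$ split, then so would~$\Pi$. Thus $\Pi'$ does not split. In particular $t\ge 2$, and $\delta(\Pi')\ge d_1+t-2$ by induction. By Lemma~\ref{lemma:Hall}(ii) we have $\delta(\Pi'')\ge l-t$. Adding these two inequalities completes the proof.
\end{proof}

\begin{lemma}\label{lemma:local}
Let $\Pi$ be a pair, and let $q>1$ be a power of a prime~$p$. If $\Pi_q$ is a Hall pair, then
$$
\sum_{m\colon q\mid m}\varphi(m)e_m\ge\Big(1-\frac1p\Big)\Big(\delta(\Pi_q)+\frac{\delta(\Pi_{pq})}{p}\Big)\ge\frac{\delta(\Pi_q)}{2}.
$$
\end{lemma}

\begin{proof}
Let $x=p^vqy$, where $v\ge 0$ and $p\nmid y$. The divisors of $x$ that are not divisible by $q$ are the divisors of $qy/p$. Hence
$$
\sum_{m\colon q\mid m,\ m\mid x}\varphi(m)=x-\frac{x}{p^{v+1}}=\Big(1-\frac1p\Big)\sum_{s=0}^{v}\frac{x}{p^s}.
$$
Summing over the degrees of $\Pi_q$ and subtracting the sum over its weights, we get
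$$
\sum_{m\colon q\mid m}\varphi(m)e_m=\Big(1-\frac1p\Big)\sum_{s\ge 0}\frac{\delta(\Pi_{p^sq})}{p^s}.
$$
All terms on the right are non-negative by Lemma~\ref{lemma:Hall}(ii),(iv).
\end{proof}

For a pair with degrees $d_1\ge\ldots\ge d_c$, where $c\ge 1$, put
$$
u_m=e_m-\#\{j\ge 2\mid d_j=m\}.
$$
The following lemma combines splittings at several primes.

\begin{lemma}\label{lemma:gluing}
Let $\Pi$ be a pair with largest degree $D$, and let $Q$ be a non-empty set of prime powers dividing~$D$. Suppose that $\Pi_q$ is a Hall pair that splits for every $q\in Q$. Then there are divisors $a$ and $b$ of $D$ with the following properties, where
$$
g=\gcd(a,b),\qquad M=\{m\ :\ m\mid D,\ m\nmid a,\ m\nmid b\}.
$$
\begin{itemize}
\item[(i)] The number $a$ is divisible by an element of $Q$, and so is each $m\in M$. The number $g$ is not divisible by any element of~$Q$.
\item[(ii)] One has $e_m\ge u_m\ge 1$ for all $m\in M$.
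\item[(iii)] The sum $\sigma=\sum_{m\in M}\varphi(m)$ is greater than $D/2$, except in the following cases:
\begin{itemize}
\item[(I)] $D=2a$ and $b\mid a$; here $\sigma=D/2$;
\item[(II)] $D=12g$ and $\{a,b\}=\{3g,4g\}$; here $\sigma=D/2$;
\item[(III)] $D=ab/g$ and $2g\in\{a,b\}$; here $\sigma=D/2-g$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
Let $a$ be the largest weight divisible by some element of~$Q$, and let $Q'$ be the set of elements of $Q$ that divide~$a$. For each $q\in Q'$, the numbers $D$ and $a$ are the largest degree and the largest weight of~$\Pi_q$. So $a$ is a proper divisor of~$D$. Moreover, if $\Pi^\circ$ is obtained from $\Pi$ by deleting one degree $D$ and one weight~$a$, then $\Pi^\circ_q$ is a Hall pair for all $q\in Q'$.

Let $b$ be the least common multiple of those divisors of $D$ that are not divisible by any element of~$Q'$. Since $Q'$ consists of prime powers, $b$ itself is not divisible by any element of~$Q'$. Thus every $m\in M$ is divisible by an element of~$Q'$. Elements of $Q'$ do not divide~$b$, and elements of $Q\setminus Q'$ do not divide~$a$, so no element of $Q$ divides~$g$. This proves~(i).

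Let $m\in M$, and choose $q\in Q'$ dividing~$m$. Lemma~\ref{lemma:Hall}(iv) applied to $\Pi^\circ_q$ gives $e_m(\Pi^\circ)\ge\#\{j\ge 2\mid d_j=m\}$. Since $m$ divides $D$ but not~$a$, we have $e_m(\Pi)=e_m(\Pi^\circ)+1$. This proves~(ii).

Write $a=g\alpha$, $b=g\beta$ and $D=g\alpha\beta t$. The integers $\alpha$ and $\beta$ are coprime, and $\alpha\ge 2$ by~(i). We have
$$
\sigma=D-a-b+g=\frac{D+g\theta}{2},\qquad\text{where }\theta=\alpha\beta t-2\alpha-2\beta+2.
$$
If $t\ge 2$, then $\theta=(t-2)\alpha\beta+2(\alpha-1)(\beta-1)$. This is positive unless $t=2$ and $\beta=1$, which is case~(I). If $t=1$, then $\beta\ge 2$ because $a\ne D$, and $\theta=(\alpha-2)(\beta-2)-2$. As $\alpha$ and $\beta$ are coprime, this is positive unless $\{\alpha,\beta\}=\{3,4\}$ or $2\in\{\alpha,\beta\}$. These are cases (II) and~(III).
\end{proof}

We can now classify the admissible pairs whose largest degree is big compared with the coindex.

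\begin{proposition}\label{proposition:extremal}
Let $\Pi$ be an admissible pair with degrees $D=d_1\ge\ldots\ge d_c$, where $c\ge 1$. Suppose that
$$
\kappa(\Pi)\le D/2+c-1.
$$
Disregard the weights equal to $1$, and those of the degrees $d_2,\ldots,d_c$ that equal~$2$. Then $\Pi$ is $(2a;a)$ with $a\ge 1$, or $(12;4,3)$, or one of
$$
(2a;a,2),\quad (2a,3;a,2),\quad (2a,4;a,2,2),\quad (2a,6;a,3,2,2)
$$
with $a\ge 3$ odd.
\end{proposition}

\begin{proof}
By~\eqref{eq:Gauss}, the assumption can be written as
\begin{equation}\label{eq:budget}
\sum_{j=2}^{c}\big(\varphi(d_j)-1\big)+\sum_{m\ge 2}\varphi(m)u_m\le\frac D2.
\end{equation}
By Lemma~\ref{lemma:Hall}(iv) we have $u_m\ge 0$ for all $m\ge 2$, and $u_D\ge 1$. So all terms in~\eqref{eq:budget} are non-negative.

The degrees and the numbers $u_m$ determine how many weights are divisible by each $m\ge 2$. By descending induction on $m$, they determine all weights greater than~$1$. Also, a degree $d_j=2$ with $j\ge 2$ does not affect any $u_m$ with $m\ge 2$. So to identify $\Pi$ with a pair from the list, it is enough to compare the remaining degrees and the numbers $u_m$ for $m\ge 2$.

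\emph{Step 1: prime powers.}
If $D$ is a prime power, then $\varphi(D)\ge D/2$, with equality only for powers of~$2$. By~\eqref{eq:budget}, the number $D$ is a power of~$2$, we have $u_D=1$, all other $u_m$ with $m\ge 2$ vanish, and $d_2=\ldots=d_c=2$. This is the pair $(D;D/2)$.

The case $D=6$ is postponed to Step~4. In Steps 2 and~3 we assume that $D>6$ and that $D$ is not a prime power.

\emph{Step 2: splitting.}
Let $Q$ consist of the odd primes dividing $D$, together with the prime $2$ if $4\mid D$. We claim that $\Pi_p$ splits for every $p\in Q$. Suppose that it does not, and let $l$ be the number of degrees divisible by~$p$. By Lemma~\ref{lemma:Hall}(iv), the terms of~\eqref{eq:Gauss} with $p\nmid m$ add up to at least $c-l$. Lemmas~\ref{lemma:local} and~\ref{lemma:dichotomy} now give
\begin{align*}
\kappa(\Pi)&\ge\Big(1-\frac1p\Big)D+(p-1)\max\{l-2,0\}+\frac{p-1}{p^2}\,\delta(\Pi_{p^2})+c-l\\
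&\ge\Big(1-\frac1p\Big)D+\frac{p-1}{p^2}\,\delta(\Pi_{p^2})+c-2.
\end{align*}
If $p$ is odd, this is at least $2D/3+c-2$, which exceeds $D/2+c-1$ because $D>6$. If $p=2$, then $4\mid D$ and $D\ge 12$, so $\delta(\Pi_4)\ge D/2\ge 6$ by Lemma~\ref{lemma:Hall}(ii). Hence $\kappa(\Pi)\ge D/2+c-1/2$. In both cases we get a contradiction.

\emph{Step 3: the three cases.}
Apply Lemma~\ref{lemma:gluing}. By its assertion~(i) and the choice of~$Q$, either $g=1$, or $g=2$ and $4\nmid D$. By assertion~(ii) and~\eqref{eq:budget} we have $\sigma\le D/2$, so one of the cases (I), (II), (III) occurs.

In cases (I) and (II) we have $\sigma=D/2$. Then \eqref{eq:budget} forces $u_m=1$ for $m\in M$, $u_m=0$ for all other $m\ge 2$, and $d_2=\ldots=d_c=2$. In case~(I) the set $M$ consists of the divisors of $2a$ that do not divide~$a$, and we get the pair $(2a;a)$. In case~(II) we have $4\mid D$, so $g=1$, $D=12$ and $M=\{6,12\}$. We get the pair $(12;4,3)$.

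In case~(III) the number $2g$ divides $D$, so $g=1$. Thus $D=ab$, where one factor is $2$ and the other is odd. Then $2\notin Q$, and so $a\ne 2$ by Lemma~\ref{lemma:gluing}(i). Hence $b=2$, and $a\ge 3$ is odd.

\emph{Step 4: twice an odd number.}
It remains to consider the situation where $D=2a$ with $a\ge 3$ odd, and $u_m\ge 1$ for all $m$ in the set
$$
M=\{2s\ :\ s\mid a,\ s>1\}.
$$
This covers case~(III), and also the case $D=6$, where $M=\{D\}$. Since $\sum_{m\in M}\varphi(m)=a-1$, inequality~\eqref{eq:budget} becomes
$$
\sum_{j=2}^{c}\big(\varphi(d_j)-1\big)+\sum_{m\in M}\varphi(m)(u_m-1)+\sum_{m\ge 2,\ m\notin M}\varphi(m)u_m\le 1.
$$
Recall that $\varphi(m)\ge 2$ for $m\ge 3$, with equality exactly for $m=3,4,6$. Hence $u_m=1$ for $m\in M$, and $u_m=0$ for all other $m\ge 3$. Moreover, there are only two possibilities.

The first is that $d_2=\ldots=d_c=2$ and $u_2\in\{0,1\}$. This gives $(2a;a,2)$ and $(2a;a)$, respectively. The second is that $u_2=0$, $d_2\in\{3,4,6\}$ and $d_3=\ldots=d_c=2$. This gives $(2a,3;a,2)$, $(2a,4;a,2,2)$ and $(2a,6;a,3,2,2)$, respectively.
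\end{proof}

\end{document}
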